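# A short proof of the convergence rate for the loop-erased random walk path

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Johansson Viklund's theorem that loop-erased random walk (LERW), parameterized by capacity, converges to radial SLE$_2$ in the supremum norm at an explicit power-law rate. As in the original theorem, the starting point is a coupling in which the driving terms are close. The main tool is the maximal inequality for the Poisson kernel martingale, integrated over the domain. It controls the tips of both curves, and replaces the annulus crossing estimates for LERW and the reverse-flow moment estimates for SLE. The proof needs no boundary regularity and no auxiliary stopping time, and it improves the exponent $1/41$ to any exponent below $1/31$.

## 1. Introduction and results

### 1.1. Introduction

Loewner's equation encodes a curve growing in a simply connected domain by a function on the unit circle, its driving term. Schramm [17] defined the SLE curves by letting this function be a Brownian motion, and Lawler, Schramm and Werner [13] proved that LERW converges to SLE$_2$. Beneš, Johansson Viklund and Kozdron [1] then found a power-law rate for the convergence of the driving terms.

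Closeness of driving terms does not imply closeness of curves; see, for example, [18]. A curve can make a long excursion into a narrow fjord while its driving term hardly moves. Johansson Viklund [6] ruled out such excursions quantitatively, and so turned the rate of [1] into a rate for the paths. The purpose of this paper is to make that passage by a much shorter argument.

### 1.2. Outline, main result and earlier work

Let $\gamma_n$ and $\gamma$ be time-reversed LERW and radial SLE$_2$ in a grid domain, with driving terms at distance at most $\varepsilon$. Let $F^n_t$ and $F_t$ map the unit disk $\mathbb D$ conformally onto the slit domains at time $t$, fixing $0$ and sending $1$ to the tip. Following [6], we choose a small $d$ and write

$$
\begin{aligned}
|\gamma(t)-\gamma_n(t)|&\le|\gamma(t)-F_t(1-d)|+|F_t(1-d)-F_t^n(1-d)|+|F_t^n(1-d)-\gamma_n(t)|\\
&=:A_1+A_2+A_3 .
\end{aligned}
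$$

The Schwarz–Pick lemma gives $A_2\le c\varepsilon/d$. The difficulty is to bound $A_1$ and $A_3$ for all $t$ at once.

For either curve, let $M_t(z)$ be the Poisson kernel of the slit domain with pole at the tip, normalized by $M_t(0)=1$. For LERW we take the discrete kernel. Its martingale property leads to $\mathbb P\{\sup_tM_t(z)\ge\lambda\}\le1/\lambda$, and hence to

$$
\mathbb E\Big[\operatorname{area}\big\{z:\sup_tM_t(z)\ge\lambda\big\}\Big]\le c/\lambda. \tag{1}
$$

A point where $M_t$ is large is joined to the tip through the sets $\{M_t\ge2^k\}$, and crossing one of them costs a distance of order the square root of its area. By (1), these costs form a geometric series. The supremum over time is already inside (1), so no union bound over times or annuli is needed.

Let $D$ be a bounded simply connected domain with $\operatorname{dist}(0,\partial D)=1$, and let $D_n$ be its grid approximation with mesh $1/n$. Write $\tilde\gamma_n$ and $\tilde\gamma$ for the conformal images in $\mathbb D$ of the two curves in $D_n$, parameterized by capacity. Theorem 4.3 is a more detailed form of the following result.

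**Theorem.** *Let $T<\infty$, $0<s<1/24$, $0<m<1/31$ and $\varepsilon_n=n^{-s}$. For all sufficiently large $n$, in the coupling of [1],*

$$
\mathbb P\Big\{\sup_{t\in[0,T]}|\tilde\gamma_n(t)-\tilde\gamma(t)|>\varepsilon_n^m\Big\}<\varepsilon_n^m .
$$

*The curves in $D_n$ satisfy the same bound.*

The main theorem of [6], Theorem 4.3 there, has $m=1/41$, assumes that $\partial D$ is $C^{1+\alpha}$, and takes the supremum up to a stopping time $\sigma\le T$. It is therefore contained in this statement. So is the version in the introduction of [6], whose rate is $n^{-1/984}$, since we obtain $n^{-p}$ for every $p<1/744$.

Section 2 lists the classical estimates that we use and bounds $A_2$. Section 3 contains three lemmas from potential theory. In Section 4 we bound $A_3$ and prove the theorem. Two short appendices bound $A_1$ and pass from $D_n$ to $\mathbb D$. No result of [6] is used.

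In [6], the term $A_3$ is handled through the tip structure modulus and a five-crossing estimate modeled on [17]. The term $A_1$ is handled through the chordal moment bounds of [7] and a change of coordinates, which is the source of $\sigma$. A theorem of Warschawski transfers the geometric information to $\mathbb D$. Later work follows the same plan. Lawler and Viklund [14] treat chordal LERW by means of a bottleneck estimate. Binder and Richards [2] bound the tip structure modulus under the crossing condition of Kemppainen and Smirnov [9], and combine this with the SLE derivative estimate. Those methods apply to other models as well, whereas ours uses an observable special to LERW and SLE$_2$.

Several ingredients below are known. The Poisson kernel martingale is the observable with which [13] identifies the driving term. Yuan [19] obtains derivative bounds for SLE, uniform in time, by running the forward flow from a grid of points; Appendix A is an integrated version of that idea. Lemma 3.1 is a form of the ball separation property of hyperbolic geodesics [3], and the use of symmetry and Beurling's estimate in its proof parallels [6, Lemma 3.1]. Lemma 3.2 is a standard reversed Beurling estimate. Lemma 3.3 is a lattice version of Domar's iteration [5]; dyadic level sets are also compared with area in [4]. Estimates like Lemma 2.1, with different proofs, appear in [6, 8, 14]. What appears to be new is the use of (1) in place of crossing estimates.

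## 2. Preliminaries and a deterministic Loewner estimate

### 2.1. Preliminaries

We write $\mathcal B(z,r)$ for the open disk of radius $r$ about $z$. Numbers $R,T<\infty$ are fixed throughout. Constants $c$ may change from line to line and, unless otherwise stated, depend only on $R$ and $T$.

The *inner distance* $\varrho_\Omega(z,w)$ in a domain $\Omega$ is the infimum of the diameters of curves in $\Omega$ joining $z$ to $w$. It is a metric, it dominates $|z-w|$, and it decreases when $\Omega$ is enlarged.

Vertices, lattice paths and the simple random walk $S$ refer to $n^{-1}\mathbb Z^2$. We write $G_A$ for the Green's function of $S$ killed on leaving $A$. It is symmetric and increasing in $A$.

We use the following classical estimates, in which the constants are universal.

**(K)** *Koebe's theorems* [15, Chapter 1]. If $F:\mathbb D\to\Omega$ is conformal, then

$$
\tfrac14(1-|\zeta|^2)|F'(\zeta)|\le\operatorname{dist}(F(\zeta),\partial\Omega)\le(1-|\zeta|^2)|F'(\zeta)|,
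\qquad |F'(\zeta)|\ge\tfrac18(1-|\zeta|)|F'(0)|.
$$

**(B1)** *Beurling's estimate* ([11]; see [1, Lemma 2.3]). If $\Omega$ is simply connected, $z\in\Omega$ and $\operatorname{dist}(z,\partial\Omega)\le r$, then Brownian motion from $z$ reaches distance $r'$ from $z$ before leaving $\Omega$ with probability at most $c(r/r')^{1/2}$.

**(B2)** *Its conformal form* [1, Lemma 2.2]. If $\psi:\Omega\to\mathbb D$ is conformal with $\psi(0)=0$, and $\beta$ is a simple curve in $\Omega$ with one endpoint on $\partial\Omega$, then

$$
\operatorname{diam}\psi(\beta)\le c\big(\operatorname{diam}\beta/\operatorname{dist}(0,\partial\Omega)\big)^{1/2}.
$$

**(B3)** *Its discrete form* ([10]; see [1, Lemma 2.4]). If an infinite self-avoiding lattice path starts within distance $r$ of a vertex $x$, then $S$ started from $x$ reaches distance $r'$ from $x$ before hitting the path with probability at most $c(r/r')^{1/2}$.

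**(G)** *The Green's function of a disk* [12, Section 6.3]. For vertices with $0<|y-x|<r$,

$$
G_{\mathcal B(x,r)}(y,x)=\frac2\pi\log\frac r{|y-x|}+O\Big(\frac1{n|y-x|}\Big).
$$

### 2.2. Loewner chains

For the facts in this subsection, see [11]. A continuous driving term $W$ with values in $\partial\mathbb D$ defines conformal maps $g_t$ onto $\mathbb D$ by

$$
\partial_tg_t=g_t\,\frac{W(t)+g_t}{W(t)-g_t},\qquad g_0(z)=z. \tag{2}
$$

Put $f_t=g_t^{-1}$, so that $f_t'(0)=e^{-t}$. Reversing time in (2) shows that $f_t(w)=h_t$, where

$$
\partial_sh_s=\Phi(h_s,W(t-s)),\qquad h_0=w,\qquad \Phi(h,U)=-h\,\frac{U+h}{U-h}. \tag{3}
$$

A simple curve running from $\partial\mathbb D$ to $0$ inside $\mathbb D$, once parameterized by capacity, has a unique driving term. The image of $f_t$ is then the slit disk, and $g_t(z)\to W(t)$ as $z$ tends to the tip.

Given a conformal map $\varphi:\mathbb D\to\Omega$ fixing $0$, we define the *centered chain* in $\Omega$ by

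$$
F_t(\zeta)=\varphi\big(f_t(W(t)\zeta)\big).
$$

### 2.3. Varying the driving term

**Lemma 2.1.** *Let $F^0_t$ and $F^1_t$ be centered chains in $\Omega\subset\mathcal B(0,R)$ whose driving terms satisfy $|W^0-W^1|\le\varepsilon\le1$ on $[0,T]$. For $t\le T$, $\zeta\in\mathbb D$ and $0<d<1$,*

$$
\varrho_\Omega\big(F_t^0(\zeta),F_t^1(\zeta)\big)\le\frac{\pi R\varepsilon}{1-|\zeta|},
\qquad
d\,\big|(F_t^0-F_t^1)'(1-d)\big|\le\frac{4\pi R\varepsilon}d .
$$

*Proof.* Write $W^1=W^0e^{i\theta}$ with $\theta$ continuous and $|\theta|\le\pi\varepsilon/2$. For $\alpha\in[0,1]$, put $U_s=(W^0e^{i\alpha\theta})(t-s)$, and solve $\partial_sh_s=\Phi(h_s,U_s)$ with $h_0=U_0\zeta$. By (3), the curve $\alpha\mapsto\varphi(h_t)$ joins $F_t^0(\zeta)$ to $F_t^1(\zeta)$ in $\Omega$. We bound its length.

Let $q_s=1-|h_s|^2$. Direct computation gives

$$
|\partial_U\Phi(h_s,U_s)|=\frac{2|h_s|^2}{|U_s-h_s|^2}=\frac{\dot q_s}{q_s}.
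$$

Let $h_{s,t}:\mathbb D\to\mathbb D$ be the flow map from time $s$ to time $t$. The Schwarz–Pick lemma gives $|h_{s,t}'(h_s)|\le q_t/q_s$ and $|\varphi'(h_t)|\le R/q_t$. By variation of constants,

$$
\partial_\alpha h_t=h_{0,t}'(h_0)\,\partial_\alpha h_0+\int_0^th_{s,t}'(h_s)\,\partial_U\Phi(h_s,U_s)\,\partial_\alpha U_s\,ds .
$$

Hence

$$
|\partial_\alpha\varphi(h_t)|\le\frac{\pi R\varepsilon}2\Big(\frac1{q_0}+\int_0^t\frac{\dot q_s}{q_s^2}\,ds\Big)\le\frac{\pi R\varepsilon}{1-|\zeta|^2}.
$$

This proves the first bound. The second follows from Cauchy's estimate on $\mathcal B(1-d,d/2)$. ∎

## 3. Geometric estimates

The first two lemmas will produce a vertex near $F_t^n(1-d)$ at which the discrete Poisson kernel is large. The third will join that vertex to the tip.

### 3.1. Curves to the tip

**Lemma 3.1.** *There is a universal constant $K$ with the following property. Let $F:\mathbb D\to\Omega$ be conformal, let $0<x<1$, and let $z=F(x)$. If $\ell$ is a curve in $\mathbb D$ that starts at $0$ and tends to $1$, then some $w\in F(\ell)$ satisfies*

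$$
\varrho_\Omega(z,w)\le K\operatorname{dist}(z,\partial\Omega).
$$

*Proof.* Run Brownian motion from $x$ until it leaves $\mathbb D$, almost surely at a point other than $1$. Fold its path and $\ell$ into the closed upper half-disk by reflection in $\mathbb R$. The endpoints of the two folded curves alternate along the boundary of the half-disk, so the curves meet. Thus the Brownian motion hits $\ell$ or its mirror image. By symmetry, it hits $\ell$ with probability at least $1/2$.

By conformal invariance, Brownian motion from $z$ hits $F(\ell)$ before leaving $\Omega$ with probability at least $1/2$. If $K$ is large, (B1) shows that its path up to that exit has diameter at most $K\operatorname{dist}(z,\partial\Omega)$ with probability at least $2/3$. Some path has both properties. ∎

### 3.2. Reaching a small disk

**Lemma 3.2.** *Let $A\subset\mathcal B(0,R)$ be a set of vertices, and let $b>0$. Suppose that an infinite self-avoiding lattice path disjoint from $A$ starts at a vertex $x$ with $b\le|x|\le R$. For $r\ge1/n$, let $p$ be the probability that $S$, started from $0$, enters $\mathcal B(x,r)$ no later than its exit from $A$. Then $p\le c(b,R)\,r^{1/2}$.*

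*Proof.* By enlarging $r$ by a constant factor, we may assume that $nr$ is large. We may also assume that $r<b/4$, since otherwise the bound is trivial. Put $A'=A\cup\mathcal B(x,2r)\subset\mathcal B(0,2R)$.

At the vertex $y$ where the walk enters $\mathcal B(x,r)$, (G) gives $G_{A'}(y,x)\ge G_{\mathcal B(x,2r)}(y,x)\ge1/4$. Therefore

$$
p\le4\,G_{A'}(0,x)=4\,G_{A'}(x,0).
$$

A tail of the given path starts in $\mathcal B(x,3r)$ and avoids $A'$. By (B3), the walk from $x$ reaches $\mathcal B(0,b/2)$ before leaving $A'$ with probability at most $c(r/b)^{1/2}$. It enters that disk at a vertex $y'$ with $|y'|\ge b/4$, and there $G_{A'}(y',0)\le G_{\mathcal B(0,2R)}(y',0)\le c(b,R)$ by (G). The strong Markov property completes the proof. ∎

### 3.3. Level sets and distance to the pole

**Lemma 3.3.** *Let $A$ be a finite set of vertices and let $v\notin A$ be a vertex. Let $u\ge0$ be discrete harmonic on $A$ and zero outside $A\cup\{v\}$. If $u(y)\ge2\lambda>0$, then $y$ is joined to $v$ by a lattice path in $A\cup\{v\}$ of diameter at most*

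$$
\frac{18}n\sum_{k\ge0}\big(\#\{u\ge2^k\lambda\}\big)^{1/2}.
$$

*Proof.* Let $U=\{u\ge\lambda\}$ and $N=\#U\ge1$. Let $U'$ be the set of vertices that can be reached from $y$ by a lattice path in $U$ staying within distance $9\sqrt N/n$ of $y$. We claim that

$$
v\in U'\qquad\text{or}\qquad\max_{U'}u\ge4\lambda. \tag{4}
$$

Suppose that $v\notin U'$, so that $U'\subset A$. Start $S$ from $y$. Let $\tau$ be the first time $i$ at which $S_i\notin U$, or $|S_i-y|\ge8\sqrt N/n$, or $i=8N$. Before time $\tau$ the walk lies in $U'$, and $S_\tau\in U$ implies $S_\tau\in U'$.

The two diagonal coordinates of $S$ are independent one-dimensional walks, so $\mathbb P\{S_i=w\}\le1/i$ for every vertex $w$. Also, $|S_i-y|^2$ is a submartingale with mean $i/n^2$. By Doob's inequality,

$$
\mathbb P\{S_\tau\in U\}\le\mathbb P\{S_{8N}\in U\}+\mathbb P\Big\{\max_{i\le8N}|S_i-y|\ge8\sqrt N/n\Big\}\le\frac18+\frac18 .
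$$

Optional stopping gives $2\lambda\le u(y)\le\lambda+\frac14\max_{U'}u$, which proves (4).

If $v\notin U'$, move to a maximum point of $u$ in $U'$ and repeat with $2\lambda$ in place of $\lambda$. Since $u$ is bounded, we reach $v$ after finitely many repetitions. Adding the diameters of the paths used gives the bound. ∎

## 4. Loop-erased random walk and SLE$_2$

### 4.1. Definitions

A *grid domain* is a simply connected domain whose boundary is a union of lattice edges. From now on, $D_n$ is a grid domain with

$$
\mathcal B(0,1/2)\subset D_n\subset\mathcal B(0,R). \tag{5}
$$

The main example comes from a simply connected $D\subset\mathcal B(0,R)$ containing $0$, with $\operatorname{dist}(0,\partial D)=1$. Its *grid approximation* is the component of $0$ that remains after removing all closed lattice faces meeting $\partial D$. This satisfies (5) for $n\ge3$.

Let $\varrho=\varrho_{D_n}$, and let $V$ be the set of vertices in $D_n$. Then $\#V\le cn^2$, and lattice paths in $V$ lie in $D_n$. Let $\varphi_n:\mathbb D\to D_n$ be conformal with $\varphi_n(0)=0$ and $\varphi_n'(0)>0$, and put $\psi_n=\varphi_n^{-1}$. Since $\partial D_n$ is a finite union of segments, $\varphi_n$ extends continuously to $\overline{\mathbb D}$.

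Run $S$ from $0$ until it leaves $V$, reverse it, and erase its loops in chronological order. The result, viewed as a polygonal curve, is $\gamma_n$. It has the law of the time-reversal of LERW [13, Lemma 3.1]. We parameterize $\gamma_n$ and $\tilde\gamma_n=\psi_n(\gamma_n)$ by the capacity of the latter. Let $W_n$ be the driving term and $F_t^n$ the centered chain in $D_n$. Thus $F_t^n$ maps $\mathbb D$ onto

$$
\Omega_t=D_n\setminus\gamma_n[0,t].
$$

Radial SLE$_2$ is driven by $W(t)=e^{iB(2t)}$, where $B$ is a standard Brownian motion and $W(0)$ is uniform on $\partial\mathbb D$. Almost surely, $\tilde\gamma(t)=\lim_{r\downarrow0}f_t((1-r)W(t))$ exists for all $t$ and is continuous [16, 11]. Let $F_t$ be the corresponding centered chain in $D_n$, and put $\gamma=\varphi_n(\tilde\gamma)$.

**Proposition 4.1.** *For $0<r,d<1$, let*

$$
\Lambda(r)=\sup_{t\ge0}|F_t'(1-r)|,\qquad X(d)=d\,\Lambda(d)+\int_0^d\Lambda(r)\,dr .
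$$

*Then $\mathbb E[X(d)^2]\le c\,d$.*

The proof is in Appendix A.

### 4.2. The convergence rate

The coupling referred to in the main theorem is the following one.

**Theorem 4.2** ([1, Theorem 1.1]). *Let $D_n$ be the grid approximation of $D$, let $0<s<1/24$, and put $\varepsilon_n=n^{-s}$. For $n\ge n_0(T,s)$, one can couple $\gamma_n$ and $W$ so that*

$$
\mathbb P\Big\{\sup_{t\le T}|W_n(t)-W(t)|>\varepsilon_n\Big\}<\varepsilon_n .
$$

Our argument does not depend on how the coupling is constructed.

**Theorem 4.3.** *Let $D_n$ be a grid domain satisfying (5), and let $1/n\le\varepsilon<1$. Suppose that $\gamma_n$ and $W$ are coupled so that $\mathbb P\{\sup_{t\le T}|W_n(t)-W(t)|>\varepsilon\}\le\varepsilon$. Then, outside an event of probability at most $c\,\varepsilon^{1/31}$,*

$$
\sup_{t\le T}|\tilde\gamma_n(t)-\tilde\gamma(t)|\le c\,\varepsilon^{1/31}
\qquad\text{and}\qquad
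\sup_{t\le T}|\gamma_n(t)-\gamma(t)|\le c\,\varepsilon^{2/31}.
$$

The theorem in the introduction follows by taking $\varepsilon=\varepsilon_n$, since $c\,\varepsilon_n^{1/31}<\varepsilon_n^m$ for large $n$.

### 4.3. Distance to the tip for LERW

For $\delta>0$, define

$$
Y(\delta)=\sup\big\{\varrho(z,\gamma_n(t)):\ 0<t\le T,\ z\in F_t^n((0,1)),\ \operatorname{dist}(z,\partial\Omega_t)\le\delta\big\}.
$$

This measures how far from the tip the hyperbolic geodesic from $0$ to the tip can be when it comes within distance $\delta$ of the boundary.

**Proposition 4.4.** *If $\delta\ge1/n$, then $\mathbb E[Y(\delta)^2]\le c\,\delta^{1/2}$.*

We first prove the discrete form of (1). Let $\eta=(\eta_0,\dots,\eta_j)$, $j\ge1$, be a self-avoiding lattice path with $\eta_0\notin V$ and all other vertices in $V$. Let $H_\eta(y)$ be the probability that $S$, started from $y$, first lies outside $V\setminus\eta$ at the vertex $\eta_j$. Write $v_0,v_1,\dots$ for the successive vertices of $\gamma_n$. For $j\ge1$ and $\eta=(v_0,\dots,v_j)$, put

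$$
M_j(y)=\frac{H_\eta(y)}{H_\eta(0)},\qquad\text{and let}\qquad N(\lambda)=\#\Big\{y\in V:\max_{j\ge1}M_j(y)\ge\lambda\Big\}.
$$

**Lemma 4.5.** *For every $\lambda>0$, we have $\mathbb E[N(\lambda)]\le cn^2/\lambda$.*

*Proof.* For $y\in V$, let $Q_y(\eta)$ be the probability that the loop-erasure of the reversed walk from $y$ begins with $\eta$. The loop-erasure of a path begins with $\eta$ exactly when the part of the path up to its last visit to $\eta$ has loop-erasure $\eta$. In that case the last visit is at $\eta_j$. The last visit of the reversed walk is the first visit of the original walk, so the strong Markov property gives

$$
Q_y(\eta)=H_\eta(y)\,Q_{\eta_j}(\eta).
$$

Thus $M_j(y)$ is well defined and equals the likelihood ratio $Q_y(\eta)/Q_0(\eta)$ at $\eta=(v_0,\dots,v_j)$.

Consider the paths $\eta$ that satisfy $Q_y(\eta)\ge\lambda Q_0(\eta)>0$ and have no shorter initial segment with this property. None of them extends another. Summing over them,

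$$
\mathbb P\Big\{\max_jM_j(y)\ge\lambda\Big\}=\sum_\eta Q_0(\eta)\le\frac1\lambda\sum_\eta Q_y(\eta)\le\frac1\lambda .
$$

Now sum over $y\in V$. ∎

### 4.4. Proof of Proposition 4.4

Put $b=e^{-T}/16$. By (K) and (5), $\Omega_t\supset\mathcal B(0,2b)$ for $t\le T$. Since $Y(\delta)\le2R$, we may assume that $\delta<b$.

Fix a realization of $\gamma_n$, and fix $t$ and $z$ as in the definition of $Y(\delta)$. Choose $j\ge1$ so that $\gamma_n(t)$ lies on the half-open edge $(v_{j-1},v_j]$, and put $A=V\setminus\{v_1,\dots,v_j\}$. Then $0\in A$ and $M_j(0)=1$. The function $M_j$ is harmonic on $A$ and vanishes outside $A\cup\{v_j\}$. Let

$$
E=\{y\in V:\varrho(z,y)\le(K+1)\delta\}.
$$

*Every lattice path from $0$ to $v_j$ whose other vertices lie in $A$ meets $E$.* Indeed, extend such a path along the edge from $v_j$ back to $\gamma_n(t)$. This gives a curve in $\Omega_t$ from $0$ to the tip, whose preimage under $F_t^n$ tends to $1$. By Lemma 3.1, the curve has a point within $\varrho$-distance $K\delta$ of $z$. That point is within $\varrho$-distance $1/n\le\delta$ of a vertex of the path.

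Start $S$ from $0$, and let $\tau$ be the first time that it lies in $E$ or outside $A$. By the preceding paragraph, $M_j(S_\tau)=0$ unless $S_\tau\in E$. Optional stopping gives

$$
1=M_j(0)\le\mathbb P\{S_\tau\in E\}\,\max_EM_j. \tag{6}
$$

*The probability in (6) is at most $c\,\delta^{1/2}$.* A point of $\partial\Omega_t$ nearest to $z$ lies on an edge of $\partial D_n$ or of the path $(v_0,\dots,v_j)$. Let $x$ be an endpoint of that edge. Then $b\le|x|\le R$ and $E\subset\mathcal B(x,(K+4)\delta)$. The edges just mentioned form a connected set. We can therefore follow them from $x$ to a rightmost vertex of $\partial D_n$, and continue horizontally to infinity, without meeting $A$. Lemma 3.2 gives the stated bound.

Consequently, some $y\in E$ has $M_j(y)\ge2\lambda$, where $\lambda=c_1\delta^{-1/2}$ and $c_1>0$ depends only on $R$ and $T$. Lemma 3.3, applied to $u=M_j$ and $v=v_j$, yields

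$$
\varrho(z,\gamma_n(t))\le\varrho(z,y)+\varrho(y,v_j)+\frac1n\le(K+2)\delta+\frac{18}n\sum_{k\ge0}N(2^k\lambda)^{1/2}.
$$

The right-hand side does not depend on $t$ or $z$, so it bounds $Y(\delta)$. By Minkowski's inequality and Lemma 4.5,

$$
\|Y(\delta)\|_{L^2}\le(K+2)\delta+c\sum_{k\ge0}(2^k\lambda)^{-1/2}\le c\,\delta^{1/4}.\qquad∎
$$

### 4.5. Proof of Theorem 4.3

Set

$$
a=\varepsilon^{1/31},\qquad d=a^{21},\qquad\delta=(2+8\pi R)\,a^{10}.
$$

Then $\varepsilon/d=a^{10}$ and $\delta\ge1/n$. Consider three events.

(a) $\sup_{t\le T}|W_n(t)-W(t)|\le\varepsilon$. By assumption, this fails with probability at most $\varepsilon\le a$.

(b) $X(d)\le a^{10}$. By Proposition 4.1 and Markov's inequality, this fails with probability at most $c\,d/a^{20}=ca$.

(c) $Y(\delta)\le a^2$. By Proposition 4.4, this fails with probability at most $c\,\delta^{1/2}/a^4\le ca$.

Suppose that all three occur, and let $0<t\le T$. By (K) and Lemma 2.1,

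$$
\operatorname{dist}\big(F_t^n(1-d),\partial\Omega_t\big)\le2d\,|(F_t^n)'(1-d)|\le2X(d)+8\pi R\varepsilon/d\le\delta .
$$

Hence $\varrho(F_t^n(1-d),\gamma_n(t))\le Y(\delta)$. For $0<r<d$, the arc $F_t([1-d,1-r])$ has length at most $X(d)$. Using Lemma 2.1 again, we obtain

$$
\varrho\big(F_t(1-r),\gamma_n(t)\big)\le X(d)+\pi R\varepsilon/d+Y(\delta)\le ca^2 .
$$

In particular, $|F_t(1-r)-\gamma_n(t)|\le ca^2$. Lemma B.1 gives $|f_t((1-r)W(t))-\tilde\gamma_n(t)|\le ca$. Letting $r\downarrow0$ proves both estimates for $0<t\le T$, and they extend to $t=0$ by continuity. ∎

## Appendix A. The derivative bound for radial SLE$_2$

*Proof of Proposition 4.1.* Fix $z\in D_n$. For as long as it is defined, put

$$
Z_t=F_t^{-1}(z)=\frac{g_t(\psi_n(z))}{W(t)},\qquad
M_t(z)=\operatorname{Re}\frac{1+Z_t}{1-Z_t}=\frac{1-|Z_t|^2}{|1-Z_t|^2}.
$$

By (2) and Itô's formula,

$$
dZ_t=\frac{2Z_t^2}{1-Z_t}\,dt-iZ_t\,dB(2t).
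$$

The drift of $(1+Z_t)/(1-Z_t)$ is therefore

$$
\frac2{(1-Z_t)^2}\cdot\frac{2Z_t^2}{1-Z_t}+\frac12\cdot\frac4{(1-Z_t)^3}\cdot(-2Z_t^2)=0 .
$$

So $M_t(z)$ is a nonnegative local martingale. Since $W(0)$ is uniform, $\mathbb E[M_0(z)]=1$. Let $M^*(z)=\sup_tM_t(z)$. The maximal inequality and Fubini's theorem give

$$
\mathbb E\big[\operatorname{area}\{z\in D_n:M^*(z)\ge\lambda\}\big]\le\pi R^2/\lambda. \tag{7}
$$

On the disk $\Delta=\mathcal B(1-r,r/2)$ we have $(1-|\zeta|^2)/|1-\zeta|^2\ge2/(9r)$. Since $|F_t'|^2$ is subharmonic, for every $t$,

$$
\frac{\pi r^2}4\,|F_t'(1-r)|^2\le\operatorname{area}F_t(\Delta)\le\operatorname{area}\Big\{M^*\ge\frac2{9r}\Big\}.
$$

By (7), $\mathbb E[\Lambda(r)^2]\le18R^2/r$. Minkowski's inequality now gives

$$
\|X(d)\|_{L^2}\le c\,d^{1/2}+c\int_0^dr^{-1/2}\,dr\le c\,d^{1/2}.\qquad∎
$$

## Appendix B. Passing to the disk

The following consequence of Beurling's estimate is classical.

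**Lemma B.1.** *For $z,w\in D_n$, we have $|\psi_n(z)-\psi_n(w)|\le c\,\varrho(z,w)^{1/2}$.*

*Proof.* Let $\beta$ be a simple arc in $D_n$ from $z$ to $w$, and let $r=\operatorname{diam}\beta$. It suffices to prove the bound $cr^{1/2}$.

If $\operatorname{dist}(\beta,\partial D_n)\le2r$, attach to $\beta$ a shortest segment to $\partial D_n$. We obtain two simple curves from $\partial D_n$, ending at $z$ and $w$, which share this segment and have diameter at most $3r$. Apply (B2) to each.

Otherwise, the segment $[z,w]$ stays at distance at least $r$ from $\partial D_n$. By (K) and $\varphi_n'(0)\ge1/2$,

$$
\operatorname{dist}(\varphi_n(\zeta),\partial D_n)\le2(1-|\zeta|)\,|\varphi_n'(\zeta)|\le32\,|\varphi_n'(\zeta)|^2 .
$$

Thus $|\psi_n'|\le(32/r)^{1/2}$ on $[z,w]$, and integration along this segment gives the bound. ∎
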